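\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ladd}{\mathit{ladd}}
\newcommand{\reg}{\mathit{reg}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Ladder crystals of every level and slope}
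\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg showed that James's regularization is an isomorphism between two partition models of the crystal $B(\Lambda_0)$ of $\widehat{\mathfrak{sl}}_\ell$. We extend this to every dominant weight and every linear height function on boxes which increases down diagonals. We then express the isomorphism from the standard model to any other by a single formula, which counts non-colliding walks. A special case is a formula for the Mullineux map. The method also proves Kashiwara's conjecture that every dominant monomial generates a highest weight crystal, in all symmetrizable types.
\end{abstract}

\section{Introduction}

This paper studies a family of multipartition models $\ladd_h$ for the crystal $B(\Lambda)$ of $\widehat{\mathfrak{sl}}_\ell$, where $\ell\ge2$ and $\Lambda$ is any dominant integral weight. The parameter $h$ is a height function, and it fixes the order in which the signature rule reads boxes. We prove the following.

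\begin{itemize}
\item For every generic height, $\ladd_h\cong B(\Lambda)$. If two generic heights break the ties of a common height, then sliding boxes along ladders is an isomorphism between their crystals (Theorem \ref{main}). Ladders may pass through several components of a multipartition.
\item The isomorphism from the standard model to any $\ladd_h$ is computed in one step by a maximum flow formula (Theorem \ref{formula}). This lists the nodes of $\ladd_h$ without using crystal operators.
\item The version of the first statement for monomials holds for every symmetrizable Kac--Moody algebra (Theorem \ref{monomial}). It contains Conjecture 1 of Kashiwara \cite{K}.
\end{itemize}

\subsection{Background and Previous Results}
Fix $s_1,\dots,s_r\in\Z/\ell\Z$ and put $\Lambda=\Lambda_{s_1}+\dots+\Lambda_{s_r}$. The \textit{position} $(p,q,k)$ lies in row $p\ge0$ and column $q\ge0$ of component $k\in\{1,\dots,r\}$. Its \textit{residue} is $s_k+q-p$ modulo $\ell$. A \textit{multipartition} is a finite set of positions, called its \textit{boxes}, which is closed under moving up and moving left. The \textit{arm} of a box is the number of boxes to its right in its row. When $r=1$ we take $s_1=0$ and omit $k$.

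\subsubsection{Ladders}
A \textit{height} $h$ is a choice of elements $a,b,\xi_1,\dots,\xi_r$ of a totally ordered abelian group such that
\[ \hbar:=a+b>0. \]
We write $h(p,q,k)=\xi_k+pa+qb$, and we order tuples lexicographically. An \textit{$h$-ladder} consists of all positions with a given residue and a given height. We call $h$ \textit{generic} if no ladder has two positions. A height $h'$ \textit{refines} $h$ if each integer combination of the parameters which is positive for $h$ is positive for $h'$. For instance, $(h,p,q,k)$ is a generic refinement of $h$.

\begin{example}\label{heights}
For $r=1$ and $h=p+(\ell-1)q$ we obtain the ladders of James \cite{J}. The refinement $(h,p)$ gives the reading order of Berg's ladder crystal \cite{B}, and $(q,p)$ gives that of the Misra--Miwa crystal $\reg_\ell$ on $\ell$-regular partitions \cite{MM}. For any $r$, let $\tilde s_k\in\Z$ lift $s_k$. Up to conventions, $(\tilde s_k+q-p,k,p)$ gives the Fock space orders \cite{JMMO}, which define Uglov multipartitions, and $(k,q-p,p)$ gives the order which defines Kleshchev multipartitions.
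\end{example}

\subsubsection{Regularization}
The \textit{regularization class} $\mathcal{RC}_h(\lambda)$ is the set of multipartitions having as many boxes as $\lambda$ on each $h$-ladder. Let $h'$ be a generic refinement of $h$. Write $\mu\le_{h'}\nu$ if, for all $i$ and $t$, the multipartition $\nu$ has at least as many boxes of residue $i$ and $h'$-height $\ge t$ as $\mu$ has. If $\mathcal{RC}_h(\lambda)$ has a greatest element for $\le_{h'}$, we denote it by $\mathcal R_{h'}\lambda$. Thus $\mathcal R_{h'}$ slides boxes along $h$-ladders as far as possible in the direction of increasing $h'$, subject to the result being a multipartition.

For $h=p+(\ell-1)q$, the map $\mathcal R_{(h,-p)}$ is James's regularization. Berg \cite{B} proved that it is an isomorphism from the ladder crystal to $\reg_\ell$. Fayers \cite{F1} placed both crystals in a family indexed by a slope. In \cite{F2} he extended Berg's theorem to the rational slopes in this family, using maps of Millan Berdasco \cite{MB}, and wrote the Mullineux map as a composition of regularizations. These results concern $r=1$.

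Sam and Tingley \cite{ST} used torus actions on quiver varieties to construct models of higher level. Their combinatorial description is for real $a,b>0$ and \textit{aligned} heights, meaning that $|\xi_j-\xi_k|<\hbar$ for all $j,k$. For the Fock space orders, Jacon and Lecouvey \cite{JL} gave algorithms for the isomorphisms, and Jacon \cite{Ja2} characterized the nodes. Jacon \cite{Ja1} has also studied a regularization onto cylindric multipartitions.

\subsubsection{Monomials}
Nakajima \cite{N3} realized $B(\Lambda)$ on monomials when the Dynkin diagram has no odd cycle and the variables satisfy a parity condition. Kashiwara \cite[Conjecture 1]{K} conjectured that the rule works for every dominant monomial, with neither condition, and he proved this for a modified rule. Tingley \cite{T} proved the conjecture for $B(\Lambda_0)$ in affine type $A$ by relating monomials to one of Fayers's crystals. Further cases in affine type $A$ were obtained in \cite{ST}. We know of no earlier proof in general.

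\subsection{Summary of results}
Section \ref{classical} recalls the monomial rule. Section \ref{new} defines $\ladd_h$, together with a crystal which remembers only the number of boxes on each ladder. Section \ref{extremal} shows that a node is the greatest element of its class. Section \ref{iso} proves the isomorphism theorems and Kashiwara's conjecture. Section \ref{nodes} proves the formula.

Several ideas are borrowed. Counting addable and removable boxes ladder by ladder comes from \cite{B}, and moving from one slope to the next comes from \cite{F2}. The use of a torus flow and a dimension count to select regular fixed points comes from \cite{ST}. Our formula is modelled on the Knight--Zelevinsky formula \cite{KZ} for multisegment duality in finite type $A$, which rests on a theorem of Poljak \cite{P}.

\section{Classical Description of $B(\Lambda)$}\label{classical}

\subsection{Crystals}
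Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. We regard $B(\Lambda)$ as a directed graph with arrows colored by $I$, rooted at its highest weight node. Crystal operators are partially defined maps. All graphs below are generated from a root by lowering operators, so there is at most one isomorphism between any two of them. We use two standard properties of $B(\Lambda)$. The root is the only node without incoming arrows, and the string lengths satisfy $\varphi_i-\varepsilon_i=\langle\alpha_i^\vee,\mathrm{wt}\rangle$.

\subsection{The monomial rule}\label{rule}
In a totally ordered abelian group, choose $\hbar>0$ and elements $c_{ij}$ for $i\ne j$ with $c_{ij}+c_{ji}=\hbar$. Take commuting variables $Y_i(t)$, with $t$ in the group, and set
\[ A_j(t)=Y_j(t)\,Y_j(t+\hbar)\prod_{i\ne j}Y_i(t+c_{ij})^{a_{ij}}. \]
For a Laurent monomial $M=\prod Y_i(t)^{y_i(t)}$ put
\[ \Phi_i(t)=\sum_{t'\le t}y_i(t'),\qquad \varphi_i=\max_t\Phi_i(t),\qquad \varepsilon_i=\varphi_i-\sum_t y_i(t). \]
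If $\varphi_i>0$, let $t_f$ be the least $t$ with $\Phi_i(t)=\varphi_i$, and set $\widetilde f_iM=A_i(t_f)^{-1}M$. If $\varepsilon_i>0$, let $t_e$ be the greatest $t$ with $\sum_{t'<t}y_i(t')=\varphi_i$, and set $\widetilde e_iM=A_i(t_e-\hbar)M$. A \textit{dominant} monomial is a product $\prod_kY_{s_k}(\xi_k)$. Its weight is $\Lambda=\sum_k\Lambda_{s_k}$.

\begin{theorem}[{\cite[Theorem 4.3]{K}}]\label{kash}
If the group is $\Z$ and $\hbar=1$, then a dominant monomial of weight $\Lambda$ generates a copy of $B(\Lambda)$.
\end{theorem}

Kashiwara's conjecture is the same statement for $\hbar=2$ and $c_{ij}=1$. As in \cite{T}, the component of a monomial means the set reached from it by the operators. On arbitrary monomials these operators are not mutually inverse \cite[Example 3.3]{K}.

\section{The Ladder Crystals: $\ladd_h$}\label{new}

\subsection{The rule on multipartitions}
Let $h$ be generic. List the addable and removable boxes of residue $i$ of a multipartition $\lambda$ by increasing height, writing $+$ for addable and $-$ for removable. This word is the \textit{$i$-signature}. Delete adjacent pairs $-+$ until none remain. If a $+$ survives, then $\widehat f_i\lambda$ is obtained by adding the box of the last surviving $+$. The inverse operator removes the box of the first surviving $-$. Let $\ladd_h$ be the graph generated from $\emptyset$ by the $\widehat f_i$.

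\begin{remark}
The hypothesis $\hbar>0$ cannot simply be dropped. Take $\ell=3$, $r=1$, and order positions by $(-p-q,p)$. Then $\widehat f_1\widehat f_2\widehat f_0\emptyset=\widehat f_2\widehat f_1\widehat f_0\emptyset=(2,1)$. In $\reg_3$ these two words lead to the distinct nodes $(2,1)$ and $(3)$.
\end{remark}

\subsection{The rule on ladder counts}\label{counts}
The next construction makes sense for any finite graph $Q$ without loops. Multiple edges are allowed. Let $I$ be the vertex set and fix $s_1,\dots,s_r\in I$. Each edge gives two opposite arrows $e,\bar e$. A \textit{height} on $Q$ consists of elements $\hbar>0$, $c_e$ and $\xi_k$ of a totally ordered abelian group, with $c_e+c_{\bar e}=\hbar$ for all $e$. A \textit{form} is an integer combination of these symbols, and refinement is defined by forms as before.

A \textit{profile} is a finitely supported family $v=(v_i(t))$ of nonnegative integers. Its \textit{size} is their sum. We write $v\le v'$ if $\sum_{t'\ge t}v_i(t')\le\sum_{t'\ge t}v'_i(t')$ for all $i,t$. Define
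\begin{equation}\label{y}
y_i(t)=\#\{k:s_k=i,\ \xi_k=t\}+\sum_{e:j\to i}v_j(t-c_e)-v_i(t)-v_i(t-\hbar),
\end{equation}
and obtain $\Phi_i,\varphi_i,t_f$ from $y_i$ as in Section \ref{rule}. If $\varphi_i>0$, let $\widehat f_iv$ be the result of increasing $v_i(t_f)$ by one. Let $\cM_h$ be the graph generated from the zero profile. Here $h$ need not be generic.

If $h'$ refines $h$, then $\pi:h'(\gamma)\mapsto h(\gamma)$, for forms $\gamma$, is well defined, additive and weakly increasing. It acts on profiles by $(\pi v')_i(t)=\sum_{\pi t'=t}v'_i(t')$.

\begin{remark}\label{finite}
Fix $n$, and call a form \textit{small} if its coefficients have absolute value at most $4n+4$. Every profile of size at most $n$ that we meet is supported on values $\xi_k+c_{e_1}+\dots+c_{e_m}$ with $m<n$. Our arguments about such profiles use only the signs of small forms. This has two consequences.
\begin{enumerate}
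\item We may assume that a given height is integer valued. Indeed, a finite system of homogeneous integral linear equations and strict inequalities which is solvable in an ordered abelian group is solvable in $\Z$.
\item Results about refinements hold up to size $n$ for \textit{$n$-refinements}, where the defining implication is required only for small forms. A real height is $n$-refined by all real heights sufficiently close to it.
\end{enumerate}
The real heights form a convex set. So a property which is unchanged by $n$-refinement, in both directions, holds for all heights as soon as it holds for one.
\end{remark}

In the \textit{cyclic case}, $I=\Z/\ell\Z$ and there is one edge from $i$ to $i+1$ for each $i$. Its forward arrow has $c_e=b$ and its backward arrow has $c_e=a$. Remark \ref{finite} applies equally within this family of heights. A multipartition $\lambda$ has the profile $v^h(\lambda)$ which counts its boxes on each ladder. Regularization classes are the fibers of $v^h$.

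\begin{lemma}\label{corners}
For $v=v^h(\lambda)$, the integer $y_i(t)$ is the number of addable $i$-boxes of height $t$ minus the number of removable $i$-boxes of height $t-\hbar$.
\end{lemma}
\begin{proof}
Let $\chi$ be the indicator function of one component of $\lambda$, extended by zero to $\Z^2$. For $p,q\ge0$, the number
\[ \delta_{p0}\delta_{q0}+\chi(p-1,q)+\chi(p,q-1)-\chi(p,q)-\chi(p-1,q-1) \]
is $1$ if $(p,q)$ is addable, $-1$ if $(p-1,q-1)$ is removable, and $0$ otherwise. Now sum over a ladder.
\end{proof}

\section{The Greatest Element of a Class}\label{extremal}

In this section $Q$ is arbitrary. We attach a variety to each profile and show that it is irreducible when the profile is a node. Its general point will determine the greatest element of the class. By Remark \ref{finite}, heights may be taken integer valued.

\subsection{Quiver varieties}
Choose signs with $\epsilon(\bar e)=-\epsilon(e)$. Consider a finite dimensional complex space $V=\bigoplus_{i\in I}V_i$ with maps $x_e:V_j\to V_i$ for $e:j\to i$, vectors $w_k\in V_{s_k}$, and covectors $u_k\in V_{s_k}^*$. These give maps
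\[ V_i\xrightarrow{\ \sigma_i\ }U_i:=\bigoplus_{e:j\to i}V_j\ \oplus\bigoplus_{k:s_k=i}\C\xrightarrow{\ \tau_i\ }V_i, \]
where $\sigma_i=(x_{\bar e},u_k)$ and $\tau_i=(\epsilon(e)x_e,w_k)$. We call $V$ a \textit{module} if $\tau_i\sigma_i=0$ for all $i$ and $V$ is spanned by the \textit{path vectors} $x_{e_m}\cdots x_{e_1}w_k$. Each $\tau_i$ is then surjective. Note that $\sigma_i$ and $\tau_i$ enter the equations at vertices $j\ne i$ only through the composite $\sigma_i\tau_i$. A module is \textit{nilpotent} if all $u_k$ vanish and all sufficiently long products of the $x_e$ vanish.

The isomorphism classes of modules of a given dimension vector form Nakajima's quiver variety $\fM$, written with the stability convention of \cite{ST}. By \cite[\S3]{N1}, it is smooth and quasi-projective, and its tangent space $T$ at $V$ is the middle cohomology of
\begin{equation}\label{tangent}
\bigoplus_i\End V_i\longrightarrow\bigoplus_{e:j\to i}\Hom(V_j,V_i)\oplus\bigoplus_k(V_{s_k}\oplus V_{s_k}^*)\longrightarrow\bigoplus_i\End V_i .
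\end{equation}
The first map is $g\mapsto(gx_e-x_eg,\ gw_k,\ -u_kg)$ and is injective. The second is the derivative of $(\tau_i\sigma_i)_i$ and is surjective.

An \textit{$h$-grading} of a module is a decomposition $V_i=\bigoplus_tV_i(t)$ in which $x_e$ has degree $c_e$, the vector $w_k$ has degree $\xi_k$, and $u_k$ vanishes outside degree $\xi_k-\hbar$. Let $F_h(v)\subseteq\fM$ be the set of modules having an $h$-grading with $\dim V_i(t)=v_i(t)$. Let $\C^*$ act on $\fM$ by
\[ \zeta\cdot(x_e,w_k,u_k)=(\zeta^{-c_e}x_e,\ \zeta^{-\xi_k}w_k,\ \zeta^{\xi_k-\hbar}u_k). \]
Modules have no nontrivial automorphisms. So at a fixed point this action is undone by a unique one-parameter subgroup of $\prod GL(V_i)$, whose weight spaces form an $h$-grading. Hence the sets $F_h(v)$ divide the fixed locus into open and closed pieces, and they are smooth (compare \cite[\S4.1]{N2}).

By \eqref{tangent}, the multiplicity of the weight $\theta$ in $T$ at a point of $F_h(v)$ is
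\begin{equation}\label{N}
\begin{split}
N_\theta(v)={}&\sum_{e:j\to i}\sum_tv_j(t)\,v_i(t+c_e+\theta)+\sum_k\bigl(v_{s_k}(\xi_k+\theta)+v_{s_k}(\xi_k-\hbar-\theta)\bigr)\\
&-\sum_{i,t}v_i(t)\bigl(v_i(t+\theta)+v_i(t+\hbar+\theta)\bigr).
\end{split}
\end{equation}
This formula gives $N_\theta=N_{-\hbar-\theta}$, and therefore
\begin{equation}\label{half}
2\sum_{\theta\ge0}N_\theta(v)=\dim\fM-\sum_{-\hbar<\theta<0}N_\theta(v).
\end{equation}

\begin{definition}
A profile $v$ is \textit{$h$-regular} if $F_h(v)\ne\emptyset$ and $N_\theta(v)=0$ for $-\hbar<\theta<0$.
\end{definition}

We use the following theorem of Bia\l ynicki-Birula \cite[Theorem 4.1]{BB}. Let $\C^*$ act on a smooth quasi-projective variety, and let $C$ be a component of the fixed locus. The points whose limit as $\zeta\to0$ exists and lies in $C$ form a locally closed subvariety, the \textit{attracting set} of $C$. Its dimension is the number of nonnegative tangent weights at a point of $C$, counted with multiplicity.

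Limits of nilpotent modules are easy to describe. Give the path vector $x_{e_m}\cdots x_{e_1}w_k$ the height $\xi_k+c_{e_1}+\dots+c_{e_m}$, and let $V^{\ge t}$ be the span of the path vectors of height at least $t$. The associated graded space of this filtration is an $h$-graded module. Splitting the filtration shows that it is $\lim_{\zeta\to0}\zeta\cdot V$. We denote its profile by $\ini_hV$, so that
\begin{equation}\label{initial}
\sum_{t'\ge t}(\ini_hV)_i(t')=\dim V_i^{\ge t}.
\end{equation}

\begin{remark}\label{boxmodule}
In the cyclic case we take $\epsilon=1$ on forward arrows. Write $X$ for the sum of the forward maps and $D$ for the sum of the backward maps. When all $u_k$ vanish, the equations say that $XD=DX$. The boxes of a multipartition $\mu$ are a basis of a module in which $X$ moves boxes right, $D$ moves them down, and $w_k=(0,0,k)$. Here positions outside $\mu$ are read as zero. Thus $F_h(v^h(\mu))\ne\emptyset$.
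\end{remark}

\subsection{Two lemmas on regular profiles}
For $V\in F_h(v)$, grade $U_i$ by placing $V_j(t-c_e)$ in degree $t$ and the $k$th copy of $\C$ in degree $\xi_k$. Then $\tau_i$ has degree $0$ and $\sigma_i$ has degree $\hbar$. Since $\tau_i$ is surjective, \eqref{y} becomes
\begin{equation}\label{euler}
y_i(t)=\dim(\ker\tau_i/\im\sigma_i)(t)-\dim(\ker\sigma_i)(t-\hbar).
\end{equation}
The property in the next lemma was observed experimentally in \cite[\S3]{K} for $\hbar=2$.

\begin{lemma}\label{gap}
Let $v$ be $h$-regular. There are no $t<t'<t+\hbar$ with $y_i(t)>0>y_i(t')$. If $\varphi_i>0$, then $y_i$ vanishes strictly between $t_f$ and $t_f+\hbar$, and $y_i(t_f+\hbar)\le0$.
\end{lemma}
\begin{proof}
Suppose such $t,t'$ exist, and take $V\in F_h(v)$. By \eqref{euler} there is a nonzero $z\in V_i(t'-\hbar)$ with $\sigma_iz=0$. There is also a linear form $\psi$ on $U_i$, supported in degree $t$, which vanishes on $\im\sigma_i$ but not on $\ker\tau_i$. Perturb $\tau_i$ by the rank one map $z\psi$. Since $z\psi\sigma_i=0$ and $\sigma_iz\psi=0$, this is a cocycle in \eqref{tangent}. Its weight $t'-\hbar-t$ lies strictly between $-\hbar$ and $0$. By regularity it is the image of some $g$.

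It follows that each $gw_k$, and the image of each $gx_e-x_eg$, lies in $\C z$. All $x_e$ kill $z$, so induction on length shows that $g$ sends every path vector into $\C z$. Hence $g$ vanishes on $V_j$ for $j\ne i$, and so $z\psi=g\tau_i$. This contradicts the fact that $\psi$ does not vanish on $\ker\tau_i$.

For the second statement, note that $y_i(t_f)>0$. So $y_i\ge0$ strictly between $t_f$ and $t_f+\hbar$. Both claims now follow from the maximality of $\Phi_i(t_f)$.
\end{proof}

\begin{lemma}\label{connected}
Every node $v$ of $\cM_h$ is $h$-regular. The variety $F_h(v)$ is irreducible, and all of its points are nilpotent.
\end{lemma}
\begin{proof}
For $v=0$ the variety is a point. Assume the lemma for $v$, and let $v^+=\widehat f_iv$ and $t=t_f$. We use a graded form of the Hecke correspondence of \cite{N1}. Let $P$ be the variety of pairs $(V,K)$, where $V\in F_h(v)$ and $K$ is a hyperplane in $(\ker\tau_i)(t)$ containing $(\im\sigma_i)(t)$. It is closed in a projective bundle over $F_h(v)$. Its fibers are projective spaces, and they are nonempty by \eqref{euler} because $y_i(t)>0$. So $P$ is nonempty and connected.

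Given $(V,K)$, form $V^+$ by replacing $V_i(t)$ with $U_i(t)/K$. There is a surjection $V^+\to V$ whose kernel is a line. Let $\tau_i^+$ be the quotient map in degree $t$ and $\tau_i$ in other degrees. Let $\sigma_i^+$ be the surjection followed by $\sigma_i$. Then $\tau_i^+\sigma_i^+=0$ and $\sigma_i^+\tau_i^+=\sigma_i\tau_i$, so the equations hold. The path vectors still span $V_j$ for $j\ne i$, and they span $V_i^+$ because $\tau_i^+$ is surjective. Thus $V^+\in F_h(v^+)$. It is nilpotent, since $V$ is nilpotent and $\sigma_i^+$ kills the added line.

The resulting morphism $P\to F_h(v^+)$ is surjective. Indeed, Lemma \ref{gap} gives $y_i^+(t+\hbar)=y_i(t+\hbar)-1<0$. By \eqref{euler}, any $V^+\in F_h(v^+)$ has a line $L\subseteq V_i^+(t)$ killed by $\sigma_i^+$. Then $V^+$ is the image of $(V^+/L,(\ker\tau_i^+)(t))$. So $F_h(v^+)$ is nonempty and connected, and consists of nilpotent modules. Being smooth, it is irreducible.

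Finally, for $-\hbar<\theta<0$, formulas \eqref{y} and \eqref{N} give
\[ N_\theta(v^+)-N_\theta(v)=y_i(t-\theta)+y_i(t+\hbar+\theta). \]
Both arguments on the right lie strictly between $t$ and $t+\hbar$. By Lemma \ref{gap} the right side is zero, so $v^+$ is $h$-regular.
\end{proof}

\subsection{Regular profiles are greatest}

\begin{proposition}\label{greatest}
Let $h'$ refine $h$, let $v$ be a node of $\cM_h$, and let $v'$ be an $h'$-regular profile with $\pi v'=v$. If $F_{h'}(v'')\ne\emptyset$ and $\pi v''=v$, then $v''\le v'$. In particular, $v'$ is the only $h'$-regular profile with image $v$.
\end{proposition}
\begin{proof}
Put $F=F_h(v)$. The action defined by $h'$ preserves $F$. Coarsening gradings shows that $F$ contains $F_{h'}(v')$ and $F_{h'}(v'')$.

At a point of $F_{h'}(v')$, the tangent space of $F$ is the part of $T$ with $h$-weight zero. If $\theta$ is an $h'$-weight of this space, then $\pi(\theta+\hbar')=\hbar>0$, and so $\theta>-\hbar'$. Regularity forces $\theta\ge0$. The attracting set of $F_{h'}(v')$ in $F$ therefore has the dimension of $F$. By Lemma \ref{connected}, $F$ is irreducible and consists of nilpotent modules. Hence $\ini_{h'}V=v'$ for all $V$ in a dense open subset of $F$.

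The right side of \eqref{initial} is the rank of a family of path vectors, so it is lower semicontinuous in $V$. Thus $\ini_{h'}V\le v'$ for every $V\in F$. For $V\in F_{h'}(v'')$ we have $\ini_{h'}V=v''$.
\end{proof}

\section{Regularization and Crystal Isomorphisms}\label{iso}

\subsection{Isomorphisms in every type}

\begin{theorem}\label{profiles}
Let $Q$ be a finite graph without loops.
\begin{enumerate}
\item If $h'$ refines $h$, then $\pi$ is an isomorphism $\cM_{h'}\to\cM_h$.
\item For every height $h$, the graph $\cM_h$ is isomorphic to the crystal $B(\sum_k\Lambda_{s_k})$ of the Kac--Moody algebra of $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $v'$ be a node of $\cM_{h'}$ and put $v=\pi v'$. By \eqref{y}, we have $\Phi_i(t)=\sum_{\pi t'\le t}y_i'(t')$. So every value of $\Phi_i$ is a value of $\Phi'_i$. In particular, $\varphi_i'=0$ implies $\varphi_i=0$.

Suppose $\varphi'_i>0$ and put $t=\pi t_f'$. The fiber $\pi^{-1}(t)$ lies strictly below $t_f'+\hbar'$, because $\pi(t_f'+\hbar')=t+\hbar$. Lemma \ref{gap} therefore gives $\Phi_i(t)=\varphi_i'$. Earlier values of $\Phi_i$ are values of $\Phi_i'$ before $t_f'$, so they are smaller. Hence $t_f=t$ and $\widehat f_i\pi v'=\pi\widehat f_iv'$.

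Thus $\pi$ commutes with the operators and maps $\cM_{h'}$ onto $\cM_h$. It is injective by Lemma \ref{connected} and Proposition \ref{greatest}. This proves (1).

By (1) and Remark \ref{finite}, the subgraph on nodes of size at most $n$ is independent of $h$ up to isomorphism. These isomorphisms are unique, hence compatible as $n$ grows. So it is enough to prove (2) for one height. Order $I$, and take $\hbar=1$ and $\xi_k=0$. For $e:j\to i$, take $c_e=0$ if $j<i$ and $c_e=1$ otherwise. The map $v\mapsto\prod Y_i(t)^{y_i(t)}$ carries $\widehat f_i$ to $\widetilde f_i$. It is injective, since \eqref{y} determines $v_i(t)$ recursively in the lexicographic order of $(t,i)$. Now apply Theorem \ref{kash}.
\end{proof}

We reach the nonsymmetric types by folding. For Kashiwara's modified rule, folding was studied in \cite{SS}.

\begin{theorem}\label{monomial}
For any symmetrizable Cartan matrix and any $\hbar>0$ and $c_{ij}$ with $c_{ij}+c_{ji}=\hbar$, a dominant monomial of weight $\Lambda$ generates a copy of $B(\Lambda)$ under the operators $\widetilde e_i,\widetilde f_i$. In particular, Conjecture 1 of \cite{K} holds.
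\end{theorem}
\begin{proof}
To a profile $v$ attach the monomial
\[ M(v)=\prod_kY_{s_k}(\xi_k)\prod_{j,t}A_j(t)^{-v_j(t)}. \]
Use its exponents to define $\widehat f_i$ on profiles, and let $\mathcal N$ be the graph generated from zero.

Choose positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and disjoint sets $I_i$ of size $d_i$. Matching half-edges gives a graph $Q$ on $\bigsqcup_i I_i$ with no edges inside any $I_i$, in which each vertex of $I_i$ has $|a_{ij}|$ edges to $I_j$. Give the arrows from $I_j$ to $I_i$ the value $c_{ij}$. Replace each $s_k$ by all vertices of $I_{s_k}$, each with the value $\xi_k$. This defines a height $h$ on $Q$.

Lift $v$ to $Q$ by copying $v_i$ to every vertex of $I_i$. At such a vertex, \eqref{y} gives the exponents of the variables $Y_i(t)$ in $M(v)$. An operator at one vertex of $I_i$ does not affect \eqref{y} at another. So $\mathcal N$ is the graph generated inside $\cM_h$ by the products $\prod_{\alpha\in I_i}\widehat f_\alpha$. By Theorem \ref{profiles}, it does not depend on $\hbar,c_{ij},\xi_k$ up to isomorphism. The special parameters and the argument at the end of the last proof now give $\mathcal N\cong B(\Lambda)$.

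It remains to treat $\widetilde e_i$. Applying $\widetilde f_i$ lowers $\Phi_i$ by one on $[t_f,t_f+\hbar)$ and by two afterwards. For $v\in\mathcal N$, Lemma \ref{gap} shows that $\Phi_i$ was constant on this interval. So $\varphi_i$ drops by one, the new $t_e$ is $t_f+\hbar$, and $\widetilde e_i\widetilde f_iM(v)=M(v)$. It follows that $\varphi_i$ agrees with the corresponding string length in $B(\Lambda)$. Comparing weights, so does $\varepsilon_i$. Hence $v\mapsto M(v)$ commutes with all crystal operators.

Suppose two nodes have the same monomial. A sequence of raising operators which takes one to the root takes the other to a node with all $\varepsilon_i=0$, which is also the root. So the nodes are equal.
\end{proof}

\subsection{Regularization of multipartitions}
From now on we are in the cyclic case.

\begin{lemma}\label{boxes}
If $h$ is generic, then $v^h$ is an isomorphism $\ladd_h\to\cM_h$.
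\end{lemma}
\begin{proof}
The map $v^h$ is injective by genericity. Suppose $v^h(\lambda)$ is a node of $\cM_h$, and let $(p,q,k)$ be a removable $i$-box of height $t$. The only position of residue $i$ and height $t+\hbar$ is $(p+1,q+1,k)$, which is not addable. So no cancellation occurs in Lemma \ref{corners}. By Lemma \ref{gap}, no addable $i$-box has height strictly between $t$ and $t+\hbar$.

The nonzero values of $y_i$, read in order, therefore spell the $i$-signature of $\lambda$. The last surviving $+$ of a signature is the first place where its partial sums reach a positive maximum. Hence $v^h(\widehat f_i\lambda)=\widehat f_iv^h(\lambda)$, and one side is defined exactly when the other is. The lemma follows by induction on size.
\end{proof}

\begin{theorem}\label{main}
Let $\ell\ge2$ and let $\Lambda=\sum_k\Lambda_{s_k}$.
\begin{enumerate}
\item For every generic height $h$, we have $\ladd_h\cong B(\Lambda)$.
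\item Let $h'$ and $h''$ be generic refinements of any height $h$. Then $\mathcal R_{h''}\lambda$ exists for every node $\lambda$ of $\ladd_{h'}$, and
\[ \mathcal R_{h''}:\ladd_{h'}\longrightarrow\ladd_{h''} \]
is a crystal isomorphism with inverse $\mathcal R_{h'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemma \ref{boxes} and Theorem \ref{profiles}. In (2), the same results show that $v^h$ maps both $\ladd_{h'}$ and $\ladd_{h''}$ isomorphically onto $\cM_h$. So the isomorphism between them sends $\lambda$ to some $\nu\in\mathcal{RC}_h(\lambda)$. The profile $v^{h''}(\nu)$ is $h''$-regular by Lemma \ref{connected}. By Remark \ref{boxmodule} and Proposition \ref{greatest}, every $\mu\in\mathcal{RC}_h(\lambda)$ satisfies $\mu\le_{h''}\nu$. Hence $\nu=\mathcal R_{h''}\lambda$. Exchanging $h'$ and $h''$ identifies the inverse.
\end{proof}

Berg's theorem is the case $h=p+(\ell-1)q$, $h'=(h,p)$, $h''=(h,-p)$, since $\ladd_{h''}=\reg_\ell$ by \cite[\S5.2]{B}. The isomorphisms of \cite{F2} arise in the same way from other rational values of $a/b$.

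\begin{example}
Let $\ell=3$, $(s_1,s_2)=(0,1)$, $a=1$, $b=3$ and $(\xi_1,\xi_2)=(0,3)$. The node $\widehat f_0\widehat f_2\widehat f_1\widehat f_0\emptyset$ is $((4),\emptyset)$ for $h'=(h,-k,p)$ and is $((1),(3))$ for $h''=(h,k,p)$. Regularization carries the boxes of heights $3$, $6$ and $9$ into the second component.
\end{example}

\section{The nodes of $\ladd_h$}\label{nodes}

Theorem \ref{main}(2) compares two heights which refine a common one. We now compute all of the models directly from a single one.

\subsection{The standard model}
Let $\col$ be the height $(p,q,k)\mapsto q$. Its generic refinement $\std=(q,p,k)$ defines the \textit{standard model} $\ladd_\std$, which is $\reg_\ell$ when $r=1$. For $m\ge1$, let $n_i(m)$ be the number of rows of a multipartition which have length $m$ and end in residue $i$. The multipartition is \textit{aperiodic} if for each $m\ge1$ some $n_i(m)$ is zero. For $r=1$ this means $\ell$-regular. The next lemma is a form of the multisegment crystal of \cite{LTV}.

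\begin{lemma}\label{aperiodic}
The nodes of $\cM_\col$ are the profiles $v^\col(\lambda)$ of aperiodic multipartitions. Every node of $\ladd_\std$ is aperiodic.
\end{lemma}
\begin{proof}
For $v=v^\col(\lambda)$ and $m\ge1$ we have
\[ n_i(m)=v_i(m-1)-v_{i+1}(m),\qquad y_i(m)=n_{i-1}(m)-n_i(m). \]
So aperiodicity depends only on $v$, and the second statement follows from the first by Theorem \ref{profiles} and Lemma \ref{boxes}.

Let $\lambda$ be aperiodic with $\varphi_i>0$, and put $t=t_f$. By Lemma \ref{corners}, $\lambda$ has an addable $i$-box in column $t$. Adding it gives the profile $\widehat f_iv$ and increases only $n_i(t+1)$. If this destroyed aperiodicity, we would have $n_i(t+1)=0<n_{i-1}(t+1)$ for $\lambda$. Then $y_i(t+1)>0$, contrary to the maximality of $\Phi_i(t)$. So every node has the stated form.

Conversely, let $\lambda\ne\emptyset$ be aperiodic, with greatest row length $m$. The numbers $n_i(m)$ are not all equal, so $y_i(m)<0$ for some $i$. As $y_i$ vanishes beyond $m$, there is a last integer $t$ with $\Phi_i(t)=\varphi_i$. Then $y_i(t+1)<0$, so we may remove an $i$-box in column $t$ to obtain a multipartition $\mu$. This raises $\Phi_i$ by one at $t$ and by two afterwards, whence $\widehat f_iv^\col(\mu)=v$. If $\mu$ were not aperiodic, we would have $t\ge1$ and $n_{i-1}(t)=0<n_i(t)$ for $\lambda$. Then $y_i(t)<0$, again contrary to maximality. Induction on size completes the proof.
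\end{proof}

For aperiodic $\lambda$, let $[\lambda]\in B(\Lambda)$ be the element corresponding to $v^\col(\lambda)$.

\subsection{Walks}
Fix an aperiodic multipartition $\lambda$ with $n$ boxes.

\begin{definition}
A \textit{step} $\beta\to\beta'$ is a pair of boxes of $\lambda$, in any components, such that
\[ \res\beta'=\res\beta-1,\qquad \col(\beta')\ge\col(\beta),\qquad \arm\beta'\le\arm\beta. \]
A \textit{walk} is a sequence of $p\ge0$ steps $\beta_p\to\dots\to\beta_1\to\beta_0$. It \textit{serves} the position $(p,q,k)$ if $\res\beta_p=s_k+q$ and $\col(\beta_p)\ge q$. Two walks $(\beta_m)$ and $(\beta'_m)$ \textit{collide} if $\beta_m=\beta'_m$ for some $m$. A set of positions is \textit{linked} if its members can be served by pairwise non-colliding walks.
\end{definition}

The last box $\beta_0$ has the residue of the position served, so walks serving different residues never collide. A walk cannot return to a box. If it did, column and arm would be constant along a cycle through all residues, contradicting aperiodicity. Hence only positions with $p,q<n$ can be served.

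\begin{definition}
Let $h$ be generic. For each residue, go through the positions which can be served in order of decreasing height. Keep a position if it forms a linked set with those already kept. Let $\mathcal S_h\lambda$ be the set of all positions kept.
\end{definition}

\begin{lemma}\label{matroid}
The linked sets are the independent sets of a matroid $\mathsf W$. For generic $h$, the set $\mathcal S_h\lambda$ is a multipartition.
\end{lemma}
\begin{proof}
Fix a residue $i$. Work over a field of rational functions, and let $V_j$ have the $j$-boxes of $\lambda$ as a basis. For $m\ge1$, let $D_m:V_{i+m}\to V_{i+m-1}$ have an indeterminate entry for each step and zeros elsewhere. For each position $(p,q,k)$ of residue $i$, let $z_{pqk}\in V_{i+p}$ have an indeterminate coordinate at each box in a column $\ge q$ and zeros elsewhere. All of these indeterminates are distinct. Attach to the position the vector
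\begin{equation}\label{vectors}
D_1D_2\cdots D_p\,z_{pqk}\in V_i.
\end{equation}
By Lindstr\"om's lemma \cite{L}, a minor of a family of these vectors is a signed sum over systems of non-colliding walks. Different systems contribute different monomials. So the family is linearly independent exactly when its positions are linked. Taking the direct sum over residues gives $\mathsf W$.

We claim that if a position lies in the span of a set of positions, this remains true when all of them are moved one row down, or one column right.

To move down, apply a new matrix $D_0:V_i\to V_{i-1}$ of the same kind. After renaming indeterminates, the images of the vectors \eqref{vectors} are the vectors attached to the positions $(p+1,q,k)$.

To move right, apply the map $X$ which moves each box one column right and kills boxes of arm zero. It identifies the boxes of positive arm with the boxes outside column $0$, and this identification preserves and reflects steps. A step from a box of arm zero ends at a box of arm zero. So $XD_m=D_m'X$, where $D'_m$ has distinct indeterminate entries for the steps between boxes outside column $0$. A walk serving $(p,q+1,k)$ uses only such boxes. Also, $Xz_{pqk}$ has an indeterminate coordinate at each box of residue $i+p+1$ in a column $\ge q+1$. After renaming, the images of \eqref{vectors} are therefore the vectors attached to the positions $(p,q+1,k)$. Linear maps preserve linear relations, so the claim follows.

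A position lies outside $\mathcal S_h\lambda$ exactly when it is in the span of higher positions of the same residue. Both moves preserve the comparison of heights. By the claim, the complement of $\mathcal S_h\lambda$ is closed under both moves.
\end{proof}

\subsection{Characterization via walks}

\begin{theorem}\label{formula}
Let $h$ be generic and let $\lambda$ be aperiodic. The node of $\ladd_h$ corresponding to $[\lambda]$ is $\mathcal S_h\lambda$. Equivalently, its number of boxes of residue $i$ and height at least $t$ is
\[ \max\{\,|S| : S\text{ is a linked set of positions of residue $i$ and height at least $t$}\,\}. \]
In particular, $\mathcal S_h:\ladd_\std\to\ladd_h$ is the crystal isomorphism, and the nodes of $\ladd_h$ are exactly the multipartitions $\mathcal S_h\lambda$ with $\lambda$ aperiodic.
\end{theorem}
\begin{proof}
We compare $\mathsf W$ with a second matroid $\mathsf L$, which comes from modules.

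\medskip\noindent\textbf{Step 1: the matroid $\mathsf L$.}
Let $V$ be the complex space with the boxes of $\lambda$ as a basis, and let $X$ move boxes right. Let $E$ be the vector space of tuples $(D,w_1,\dots,w_r)$ such that $D$ lowers residues by one, $DX=XD$, and $w_k\in V_{s_k}$.

Such a $D$ preserves $\im X^q\cap\ker X^{m+1}$, which is spanned by the boxes with column at least $q$ and arm at most $m$. So its nonzero entries occur only at steps. In particular $D$ is nilpotent, and the vectors $D^pX^qw_k$ are specializations of the vectors \eqref{vectors}.

Attach $D^pX^qw_k$ to the position $(p,q,k)$. The resulting matroid is constant on a dense open subset $E^\circ$ of $E$. Call it $\mathsf L$. Every set independent in $\mathsf L$ is independent in $\mathsf W$. The point of $E$ described in Remark \ref{boxmodule} shows that $\lambda$ is independent in $\mathsf L$. Both matroids have rank at most $n$, so $\lambda$ is a basis of both. It follows that the points of $E^\circ$, with all $u_k=0$, are nilpotent modules.

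For any height $h$ and $\mathsf M\in\{\mathsf L,\mathsf W\}$, define a profile $g_h(\mathsf M)$ by
\[ \sum_{t'\ge t}g_h(\mathsf M)_i(t')=\operatorname{rank}_{\mathsf M}\{\text{positions of residue $i$ and height}\ge t\}. \]
Then $g_h(\mathsf L)\le g_h(\mathsf W)$, and $\pi g_{h'}(\mathsf M)=g_h(\mathsf M)$ when $h'$ refines $h$. For generic $h$, the greedy algorithm gives $g_h(\mathsf W)=v^h(\mathcal S_h\lambda)$.

\medskip\noindent\textbf{Step 2: $g_h(\mathsf L)$ is $h$-regular.}
Let $d_i=\dim V_i$. Let $\End_j$ be the space of maps which raise residues by $j$, and let $C_j\subseteq\End_j$ consist of those commuting with $X$. The map $[X,\cdot\,]:\End_{-1}\to\End_0$ has kernel $C_{-1}$, and the trace pairing identifies its cokernel with $C_0^*$. Hence
\[ \dim E-\dim C_0=\sum_id_id_{i-1}-\sum_id_i^2+\sum_kd_{s_k}=\tfrac12\dim\fM. \]
Each fiber of $E^\circ\to\fM$ lies in an orbit of the group of invertible elements of $C_0$. So the image has dimension at least $\frac12\dim\fM$.

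By \eqref{initial}, $\ini_h$ takes the value $g_h(\mathsf L)$ throughout $E^\circ$. So $F_h(g_h(\mathsf L))$ is nonempty and its attracting set contains the image of $E^\circ$. This gives
\[ \sum_{\theta\ge0}N_\theta(g_h(\mathsf L))\ge\tfrac12\dim\fM, \]
and regularity follows from \eqref{half}.

\medskip\noindent\textbf{Step 3: changing the height.}
Let $v_h$ be the node of $\cM_h$ corresponding to $[\lambda]$. Call $h$ \textit{good} if $g_h(\mathsf L)=g_h(\mathsf W)=v_h$. We must show that every height is good.

The height $\col$ is good. Indeed, the $i$-boxes of $\lambda$ in columns $\ge t$ are independent in both matroids, and every walk serving a position of residue $i$ in a column $\ge t$ ends at one of these boxes.

Let $h'$ be a generic refinement of $h$. If $h'$ is good, applying $\pi$ shows that $h$ is good. Suppose instead that $h$ is good. Then $g_{h'}(\mathsf L)$, $g_{h'}(\mathsf W)$ and $v_{h'}$ all have image $v_h$ under $\pi$. By Step 2 and the uniqueness in Proposition \ref{greatest}, we have $g_{h'}(\mathsf L)=v_{h'}$. By Lemma \ref{matroid}, $g_{h'}(\mathsf W)$ is the profile of a multipartition. Remark \ref{boxmodule} and Proposition \ref{greatest} then give
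\[ v_{h'}=g_{h'}(\mathsf L)\le g_{h'}(\mathsf W)\le v_{h'}. \]
So $h'$ is good.

If $h'$ is an arbitrary refinement of $h$, then a generic refinement of $h'$ refines both. So $h$ is good if and only if $h'$ is good. Only profiles of size $n$ and positions with $p,q<n$ are involved, so the same holds for $n$-refinements. By Remark \ref{finite}, every height is good. The last sentence of the theorem now follows from Lemma \ref{aperiodic}.
\end{proof}

Thus the isomorphism between any two of the models is $\mathcal S_h\lambda\mapsto\mathcal S_{h'}\lambda$. The theorem parametrizes the nodes. For heights which are not aligned, we do not obtain a membership test by hook lengths like those of \cite{B,F1,ST}.

\begin{example}
Let $\ell=3$ and $\lambda=(4,1,1)$. The five steps are
\[ (0,0)\to(0,2),\qquad(0,1)\to(0,3),\qquad(0,0)\to(1,0)\to(2,0)\to(0,3). \]
The positions $(0,0)$, $(0,1)$, $(0,2)$, $(1,0)$ and $(2,0)$ are always kept. The only other positions which can be served are $(3,0)$, $(1,1)$ and $(0,3)$. Their walks all end at the box $(0,3)$, so only the highest is kept. Their heights are $3a$, $a+b$ and $3b$. Since $a+b>0$, we get $\mathcal S_h\lambda=(4,1,1)$ if $b>a$, and $\mathcal S_h\lambda=(3,1,1,1)$ if $a>b$.
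\end{example}

\subsection{The Mullineux map}
Let $r=1$. By \cite{FK}, the Mullineux map $\mathrm m$ is the involution of $\reg_\ell$ which fixes $\emptyset$ and turns $i$-arrows into $(-i)$-arrows.

\begin{corollary}
Let $\lambda$ be an $\ell$-regular partition and let $j\ge0$. The number of boxes of $\mathrm m(\lambda)$ outside its first $j$ columns is the greatest number of pairwise non-colliding walks with $j$ steps in $\lambda$.
\end{corollary}
\begin{proof}
Conjugation of partitions carries $\reg_\ell=\ladd_{(q,p)}$ to $\ladd_{(p,q)}$ and negates colors. So the conjugate of $\mathrm m(\lambda)$ is $\mathcal S_{(p,q)}\lambda$. By Theorem \ref{formula}, the number in question is the rank in $\mathsf W$ of the positions with $p\ge j$.

Fix a residue $i$. The vectors $D_{j+1}\cdots D_pz_{pq1}$ with $p\ge j$ represent $\mathsf W$ in residue $i+j$. They span $V_{i+j}$, because $\lambda$ is a basis of $\mathsf W$. So the vectors \eqref{vectors} with $p\ge j$ span the image of $D_1\cdots D_j$. By Lindstr\"om's lemma, the rank of this product is the greatest number of non-colliding walks with $j$ steps which end in residue $i$. Now sum over $i$.
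\end{proof}

\begin{example}
For $\ell=3$, the partition $(3,2)$ contains the walk
\[ (0,0)\to(1,0)\to(0,1)\to(1,1)\to(0,2). \]
So $\mathrm m(3,2)$ has a box outside its first four columns, and it must be $(5)$.
\end{example}

\end{document}
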